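# Exact Minimax Estimation of Average Effects in Short $T$ Heterogeneous Panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In short panels with correlated slope heterogeneity, the unit-specific estimates can have infinite variance, and the usual efficiency bound for the average effect is then infinite. Pesaran and Yang (2023) bound the convergence rate of a trimmed mean group (TMG) estimator in this case, under a Pareto-type tail condition. This paper determines the best attainable accuracy, including the constant, for any number of regressors and every regressor distribution without stayers. The dependence of the slopes on the regressors is restricted only by an $L^q$ bound, $q>2$. A mean group estimator with unit-specific ridge penalties is asymptotically normal for every design, and attains an explicit bound on one-sided errors that applies to all estimators. For each bounded continuous loss, a nonlinear estimator that does not know the regressor distribution, the error distribution or the error covariance function attains the minimax risk of the Gaussian model in which all three are known. With one regressor, a suitably tuned TMG estimator attains the first bound, but it is not minimax for squared error when the tail index is below one. With $k'$ Gaussian regressors and $T=k'+1$, it needs at least $k'$ times as many units as the efficient estimator.

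## 1 Introduction

The fixed effects estimator does not recover the mean of heterogeneous slopes when these are correlated with the regressors. The mean group (MG) estimator of Pesaran and Smith (1995) avoids this bias by averaging unit-by-unit least squares estimates. If those estimates have finite variance, the problem is regular and Chamberlain (1992) gives its efficiency bound. This often fails when the number of periods, $T$, is close to the number of coefficients, $k$. With Gaussian regressors it fails at $T=k$ and $T=k+1$. Chamberlain's bound is then infinite and cannot be used to rank estimators.

Graham and Powell (2012, GP) discard units whose design determinant $d_i$ is small, and obtain rates approaching $n^{-1/3}$ when $T=k$. Pesaran and Yang (2023, PY) shrink these units instead. If $1/d_i$ has tail index $\gamma$ (their $\alpha_p$), their Theorem 1 gives rates approaching $n^{-\gamma/(1+2\gamma)}$. Sasaki and Ura (2026) and Chen, Jin and Ren (2026) obtain faster rates by assuming that the conditional mean of the slopes is smooth near singular designs. Chernozhukov et al. (2026) average ridge estimates that share a common penalty. These papers study particular estimators.

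In statistics, Donoho (1994) showed that a modulus of continuity determines the minimax *linear* risk for a linear functional in Gaussian noise. Armstrong and Kolesár (2018) showed that, in the same setting, linear procedures are exactly optimal for one-sided inference. Under squared error they are within 25 per cent of minimax, but can in general be improved (Sacks and Strawderman, 1982). For treatment effects, de Chaisemartin (2021) derives minimax linear weights when the effects are bounded, and his weights have the TMG shape. Kwon and Sun (2026) derive ridge weights when the variance of the effects is bounded, with valid inference under a Lindeberg condition on the weights. Mou et al. (2023) obtain risk bounds without overlap that are sharp up to constants. Our linear estimator and its bound build on these ideas. Its use of a pilot estimate follows Hirshberg and Wager (2021).

This paper gives an exact efficiency theory for the irregular panel problem, with random regressors and non-Gaussian errors. There are three main results.

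1. A shrinkage mean group estimator has a nondegenerate normal approximation, with an observable bias bound, for every design (Theorem 1). No tail condition is needed, and the Lindeberg condition holds automatically.
2. An explicit sequence $r_n(z)$ is the smallest radius for which any estimator can keep both one-sided error probabilities below $\Phi(-z)$. The shrinkage estimator attains it with constant one (Theorem 2).
3. For every bounded continuous loss, the minimax risk is asymptotically that of the Gaussian model with known design distribution and known error covariance. A single estimator attains it without that knowledge (Theorem 3).

As in PY, no smoothness is imposed at singular designs, so our lower bounds do not conflict with the faster rates available under smoothness.

Section 2 sets out the model and Section 3 the estimators. Section 4 states the theorems. Section 5 evaluates the bounds under Pareto-type tails and compares estimators. Section 6 concludes. Proofs are in the mathematical appendix.

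**Notations:** $\|\cdot\|$ is the Euclidean or spectral norm, and $E_n$ is the average over the $n$ units. We write $\|h\|_q=(E\|h\|^q)^{1/q}$ and $\|h\|_{q,n}=(E_n\|h\|^q)^{1/q}$, with the usual meaning at $q=\infty$. The conjugate exponent of $q\in(2,\infty]$ is $p\in[1,2)$. $\Phi$ is the standard normal distribution function, $C$ is a generic constant, and $a_n\sim b_n$ means $a_n/b_n\to1$.

## 2 The heterogeneous panel data model

Consider
$$y_i=\alpha_i\tau_T+X_i\beta_i+u_i,\qquad i=1,\dots,n,$$
where $\tau_T$ is a vector of ones, $X_i$ is $T\times k'$, and $T\ge k=k'+1$ is fixed. Let the columns of $\Pi$ be an orthonormal basis of the orthogonal complement of $\tau_T$. With $Y_i=\Pi'y_i$, $Z_i=\Pi'X_i$ and $e_i=\Pi'u_i$,
$$Y_i=Z_i\beta_i+e_i .$$
The unrestricted $\alpha_i$ can absorb the time average of $X_i\beta_i$, so we take $(Y_i,X_i)$ as the data. Let $\Psi_i=Z_i'Z_i$, $d_i=\det\Psi_i$ and $\hat\beta_i=\Psi_i^{-1}Z_i'Y_i$. The parameter of interest is $\theta=c'\beta_0$, where $\beta_0=E\beta_i$ and $c$ is a given unit vector.

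Fix $q\in(2,\infty]$, $M>0$, $0<\varepsilon\le\min(1,q-2)$ and $C_0\ge1$. Let $\mathcal G$ be the set of measurable covariance functions $G(x)$ with eigenvalues in $[1/C_0,C_0]$. The constant $C_1$ below is large enough to admit Gaussian errors.

**Assumption 1 (regressors).** The units are IID, and $d_i>0$ almost surely. The distribution of $X_i$ is denoted by $P_X$.

**Assumption 2 (errors).** $E(e_i|X_i)=0$, $E(e_ie_i'|X_i)=H(X_i)$ with $H\in\mathcal G$, and $E(\|e_i\|^{2+\varepsilon}|X_i)\le C_1$.

**Assumption 3 (correlated heterogeneity).** $\beta_i=\beta_0+\eta_i$ and $\eta_i=b(X_i)+\epsilon_i$, where $Eb(X_i)=0$ and $\|b\|_q\le M$. Also $E(\epsilon_i|X_i)=0$, $E(\epsilon_ie_i'|X_i)=0$ and $E\|\epsilon_i\|^{2+\varepsilon}\le C_1$.

For given $P_X$ and $H$, let $\mathcal P$ be the class of distributions satisfying these assumptions. Let $\mathcal P^N$ be the subclass in which $\epsilon_i=0$ and $e_i|X_i$ is Gaussian. The design is **regular** if $E(c'\Psi_i^{-1}c)<\infty$, and **irregular** otherwise.

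**Remark 1.** For IID units, PY's Assumptions 1(b), 1(c) and 2(a) give our error and slope conditions with $q=2+\varepsilon$. The only exception is the orthogonality of $\epsilon_i$ and $e_i$, which we use only for regular designs. Their adjugate moments, tail condition and model for $E(\eta_i|d_i)$ (Assumptions 1(d), 5 and 6) are not needed. The case $q=\infty$ is the counterpart of their Assumption 6, with conditioning on $X_i$ in place of $d_i$.

## 3 Irregular mean group estimators

### 3.1 Trimming by the determinant

The TMG and GP estimators have the form $\sum_i\omega_i\hat\beta_i/\sum_i\omega_i$. TMG uses $\omega_i=\min(1,d_i/a_n)$ and GP uses $\omega_i=1\{d_i>a_n\}$. For $a_n$ of order $n^{-\alpha}$ with $\alpha>1/(1+2\gamma)$, Theorem 1 of PY states that
$$n^{(1-\alpha)/2}(\hat\beta_{TMG}-\beta_0)\to_dN(0,V_\beta).$$
Here $V_\beta$ is proportional to the limit of the average of $E[a_n1\{d_i>a_n\}\Psi_i^{-1}Z_i'H_iZ_i\Psi_i^{-1}]$.

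**Remark 2.** This limit is zero. The matrix inside the expectation has norm at most $\min(1,a_n/d_i)\|H_i\|\|\operatorname{adj}\Psi_i\|$. Under PY's assumptions the last two factors have bounded fourth moments, and $E\min(1,a_n/d_i)^2\to0$. Hence $V_\beta=0$ by the Cauchy–Schwarz inequality. Their theorem therefore bounds the estimation error, but does not give its exact order.

### 3.2 A shrinkage mean group estimator

Choose a working covariance $G\in\mathcal G$ and a number $z>0$. Write $G_i=G(X_i)$ and $J_i=Z_i'G_i^{-1}Z_i$. For weights $w_i\in\mathbb R^{T-1}$, let
$$\rho_i=c-Z_i'w_i,\qquad s_G(w)=n^{-1}\Big(\sum_iw_i'G_iw_i\Big)^{1/2}.$$
We choose the weights to minimize the convex criterion
$$M\|\rho\|_{p,n}+z\,s_G(w).\tag{3.1}$$

Let $\tilde\beta$ be a pilot estimator that is consistent uniformly over $\mathcal P$. Our default is the average of the $\hat\beta_i$ over units with $\lambda_{\min}(\Psi_i)>n^{-1/2}$, and $\hat\pi_n$ denotes the fraction of units it excludes. The shrinkage mean group (SMG) estimator, its bias bound and its standard error are
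$$\hat\theta=c'\tilde\beta+E_n[w_i'(Y_i-Z_i\tilde\beta)],\qquad \hat B=M\|\rho\|_{p,n},\qquad \hat s^2=n^{-2}\sum_i[w_i'(Y_i-Z_i\tilde\beta)]^2 .$$

By Lemma A.1, a nonzero solution of (3.1) has the ridge form
$$w_i=G_i^{-1}Z_iv_i,\qquad v_i=(J_i+\lambda_iI)^{-1}c,\qquad\lambda_i\ge0.\tag{3.2}$$
For $q=\infty$, $\lambda_i$ is the smallest penalty that makes $\|v_i\|\le1/a$, and the threshold $a$ solves $M^2a^2\sum_iv_i'J_iv_i=z^2$.

If also $k'=1$, then $w_i'Y_i$ is the unit's generalized least squares estimate multiplied by $\min(1,J_i/a)$. So with $G=\sigma^2I$ and TMG as its own pilot, SMG is the TMG estimator with a particular threshold. With several regressors the two differ, because (3.2) mainly shrinks the poorly determined directions of each unit.

## 4 Asymptotic properties and efficiency

### 4.1 Asymptotic distribution

Statements that hold uniformly over $\mathcal P$ are understood to hold along every sequence in $\mathcal P$.

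**Theorem 1 (Asymptotic distribution of the SMG estimator).** *Suppose Assumptions 1–3 hold. For every $P_X$, every $G\in\mathcal G$ and every $z>0$, uniformly over $\mathcal P$,*
$$\hat\theta-\theta=\hat s\,\xi_n+D_n,\qquad \xi_n\to_dN(0,1),\qquad |D_n|\le\hat B+o_p(\hat B+\hat s),\tag{4.1}$$
*and $\hat B+\hat s\to_p0$. If the design is regular, then $\hat s=O_p(n^{-1/2})$ and $\hat B=o_p(\hat s)$.*

The proof is in Section A.2.1. It follows that, for each $\delta>0$, the interval $\hat\theta\pm(1+\delta)(\hat B+z\hat s)$ misses $\theta$ on each side with asymptotic probability at most $\Phi(-z)$. This holds whether or not $G=H$.

### 4.2 An efficiency bound

With $J=Z'H^{-1}Z$, define
$$r_n(z)=\sup\big\{E[c'h(X)]:\ \|h\|_q\le M,\ \ nE[h'Jh]\le z^2\big\},\qquad r_n=r_n(1).\tag{4.2}$$
This is a modulus of continuity in the sense of Donoho (1994).

**Theorem 2 (Efficiency bound).** *Suppose Assumptions 1–3 hold and the design is irregular. Let $z>0$ and $0<\delta<1$.*

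*(a) Every sequence of estimators $\check\theta$, even one that uses $P_X$ and $H$, satisfies*
$$\liminf_n\ \max_{\pm}\ \sup_{\mathcal P^N}P\{\pm(\check\theta-\theta)>(1-\delta)r_n(z)\}>\Phi(-z).$$

*(b) The SMG estimator with $G=H$ satisfies $(\hat B+z\hat s)/r_n(z)\to_p1$ and*
$$\limsup_n\ \max_{\pm}\ \sup_{\mathcal P}P\{\pm(\hat\theta-\theta)>(1+\delta)r_n(z)\}\le\Phi(-z).\tag{4.3}$$

The proof is in Section A.2.2.

### 4.3 General losses and unknown error covariances

Theorem 2 uses a criterion for which linear estimators suffice, and it takes $H$ as known. The next theorem removes both restrictions.

Let $\ell:[0,\infty)\to[0,1]$ be continuous and nondecreasing. Truncated squared or absolute error, suitably scaled, are examples. Define
$$R_n(\ell)=\inf_{\check\theta}\ \sup_{\mathcal P^N}E\,\ell\big(|\check\theta-\theta|/r_n\big).$$
The infimum is over all randomized estimators, including those that use $P_X$ and $H$.

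Let $\mathcal H\subset\mathcal G$ be any family that is separable in the supremum norm. One may take all members of $\mathcal G$ that extend continuously to $[-\infty,\infty]^{Tk'}$. This allows arbitrary serial correlation and, for bounded regressors, arbitrary continuous heteroskedasticity.

**Theorem 3 (Exact minimax risk).** *Suppose Assumptions 1–3 hold. There are randomized estimators $\theta^*$ and $\theta^{**}$, depending on neither $P_X$ nor $H$, such that the following hold for every irregular $P_X$ and every $H\in\mathcal H$.*

*(a) For the given loss $\ell$,*
$$\sup_{\mathcal P}E\,\ell\big(|\theta^*-\theta|/r_n\big)-R_n(\ell)\to0 .$$

*(b) For the given $z$, the estimator $\theta^{**}$ satisfies (4.3) for every $\delta>0$. It is an SMG estimator with a data-driven working covariance.*

The proof is in Section A.2.3. It also identifies $R_n(\ell)$, to any accuracy, with the minimax risk of a Gaussian problem whose dimension does not depend on $n$; see (A.8).

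The construction splits each unit into directions in which its slope is well determined and directions in which it is not. The first kind is summarized by one trimmed average, and the second by finitely many scores. A minimax rule is then applied to these statistics.

## 5 Pareto-type tails and comparison of estimators

In this section $q=\infty$. Let $j_1\le j_2\le\cdots$ be the eigenvalues of $J=Z'H^{-1}Z$. Let $o_1$ be a unit eigenvector for $j_1$, and put $\kappa=|c'o_1|$.

**Proposition 1 (The bound in closed form).** *Suppose that $F(t)=E[\kappa1\{j_1\le t\kappa\}]\sim C_Ft^\gamma$ as $t\downarrow0$, with $C_F>0$ and $0<\gamma\le1$. If $k'>1$, suppose also that $E(1/j_2)<\infty$. Then*
$$r_n(z)\sim\frac{MC_F}{1-\gamma}\left[\frac{(1-\gamma^2)z^2}{2\gamma C_FM^2n}\right]^{\frac{\gamma}{1+\gamma}}\quad(\gamma<1),\qquad r_n(z)\sim z\sqrt{\frac{C_F\log n}{2n}}\quad(\gamma=1).$$
*For the SMG estimator with $G=H$, $\hat B/\hat s\to_pz(1-\gamma)/(2\gamma)$.*

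When $k'=1$ and $H=\sigma^2I$, the condition on $F$ is PY's tail condition. For $\gamma<1$ the optimal exponent is then $\gamma/(1+\gamma)$, in place of their $\gamma/(1+2\gamma)$.

If $\gamma=1$, the ordinary $t$-ratio $(\hat\theta-\theta)/\hat s$ is asymptotically standard normal. If $\gamma<1$, a diagonal argument gives the same conclusion when $z\to0$ slowly enough. The cost in rate is then a factor that can be made to diverge arbitrarily slowly.

The next result shows that the nonlinear step in Theorem 3 gives a real improvement.

**Proposition 2 (One regressor).** *In Proposition 1, let $k'=1$, $H=\sigma^2I$ and $\gamma<1$.*

*(a) $R_n(\ell)$ converges, and its limit depends only on $\ell$ and $\gamma$.*

*(b) Consider TMG with a threshold of the optimal order, $a_n=An^{-1/(1+\gamma)}$. For $\ell(x)=\min(x^2/L,1)$ and all large $L$, its maximum risk exceeds $R_n(\ell)$ by an amount bounded away from zero.*

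**Example 1.** Let the rows of $X_i$ be a unit-specific mean plus independent $N(0,I_{k'})$ vectors, and let $H=\sigma^2I$. Then $\kappa$ is the absolute value of one coordinate of a uniform unit vector in $\mathbb R^{k'}$.

If $T=k+1$, then $r_n(z)\sim z\sigma\sqrt{\log n/(4n)}$. The efficient variance is half the conditional variance of the MG estimator.

If $T=k$, then
$$r_n(z)\sim\left(\frac{12M\sigma^2z^2}{\pi n}\right)^{1/3}\left(\frac{E\kappa^{3/2}}{E\kappa}\right)^{2/3}.\tag{5.1}$$
To compare estimators in this case, measure accuracy by worst-case bias plus $z$ standard deviations, and give each estimator its best threshold. To match the accuracy of SMG, the TMG estimator needs a sample that is larger by the factor
$$\frac{E\kappa}{(E\kappa^{3/2})^2}\ \ge\ k'.\tag{5.2}$$
GP needs a further factor of $9/8$. The version of TMG for a single coefficient, in Section 7 of PY, needs the factor $(E\kappa/E\kappa^{3/2})^2$.

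*Table 1: Asymptotic sample size required, relative to SMG, when $T=k$*

| $k'$ | GP | TMG | TMG, single coefficient |
|---|---|---|---|
| 1 | 1.13 | 1 | 1 |
| 2 | 2.31 | 2.06 | 1.31 |
| 3 | 3.52 | 3.13 | 1.56 |

In the same design, with threshold $n^{-\alpha}$, the worst-case bias of TMG divided by its standard deviation has order $n^{1/2-3\alpha/4}$. It vanishes only if $\alpha>2/3$. PY's theorem allows $\alpha>1/2$, and they recommend $\alpha=1/3$.

The propositions and the example are proved in Sections A.2.4 and A.2.5.

## 6 Conclusions

When Chamberlain's bound is infinite, the average effect still has an exact efficiency theory, valid for every design without stayers. For one-sided errors the bound is $r_n(z)$, and unit-specific ridge shrinkage attains it. For general losses the bound is the Gaussian minimax risk, and ignorance of the design distribution, error distribution and error covariance costs nothing to first order.

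The results assume IID units and no time effects, and the user must supply $M$ and $q$. We have no closed form for the limit in Proposition 2(a). The estimators of Theorem 3 establish attainability, while SMG with a chosen working covariance is the estimator intended for practice.

## References

Armstrong, T. B. and M. Kolesár (2018). Optimal inference in a class of regression models. *Econometrica* 86, 655–683.

Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. *Econometrica* 60, 567–596.

Chen, Y., H. Jin and Y. Ren (2026). Local polynomial estimation in irregular correlated random coefficient panel data models. arXiv:2610.32846.

Chernozhukov, V., B. Deaner, Y. Gao, J. Hausman and W. K. Newey (2026). Linear estimation of structural and causal effects for nonseparable panel data. arXiv:2607.28291.

de Chaisemartin, C. (2021). Trading-off bias and variance when the size of the treatment effect is bounded. arXiv:2105.08766.

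Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22, 238–270.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39, 42–47.

Girshick, M. A. and L. J. Savage (1951). Bayes and minimax estimates for quadratic loss functions. *Proceedings of the Second Berkeley Symposium*, 53–73.

Graham, B. S. and J. L. Powell (2012). Identification and estimation of average partial effects in "irregular" correlated random coefficient panel data models. *Econometrica* 80, 2105–2152.

Hirshberg, D. A. and S. Wager (2021). Augmented minimax linear estimation. *Annals of Statistics* 49, 3206–3227.

Kwon, S. and L. Sun (2026). Estimating treatment effects under bounded heterogeneity. arXiv:2510.05454.

Mou, W., P. Ding, M. J. Wainwright and P. L. Bartlett (2023). Kernel-based off-policy estimation without overlap: Instance optimality beyond semiparametric efficiency. arXiv:2301.06240.

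Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley.

Pesaran, M. H. and R. Smith (1995). Estimating long-run relationships from dynamic heterogeneous panels. *Journal of Econometrics* 68, 79–113.

Pesaran, M. H. and L. Yang (2023). Estimation of average effects in short $T$ heterogeneous panels. arXiv:2310.11680 (numbering follows the revised version).

Sacks, J. and W. Strawderman (1982). Improvements on linear minimax estimates. In *Statistical Decision Theory and Related Topics III*, Vol. 2, 287–304. Academic Press.

Sasaki, Y. and T. Ura (2026). Slow movers in panel data. arXiv:2110.12041.

---

# Mathematical Appendix

For $G\in\mathcal G$, put $J=Z'G^{-1}Z$. Let $r_n^G(z)$ be (4.2) with this $J$, and let $\hat r_n^G(z)$ be the same quantity under the empirical distribution of the units. The argument $z=1$ is omitted.

## A.1 Lemmas

**Lemma A.1.** *(a) The supremum defining $r_n^G(z)$ is attained, and*
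$$r_n^G(z)=\inf_w\big\{M\|c-Z'w\|_p+z[E(w'Gw)/n]^{1/2}\big\},$$
*where $w(X)$ and $Z'w(X)$ are bounded. Likewise, $\hat r_n^G(z)$ is the minimum of (3.1).*

*(b) A nonzero minimizer of (3.1) has the form (3.2). Every minimizer satisfies $\|\rho_i\|\le1$, $\|Z_i'w_i\|\le1$ and*
$$n^{-2}\max_iw_i'G_iw_i\le(M/z)\,n^{-1/p}s_G(w).\tag{A.1}$$

*Proof.* Consider $E[(c-Z'w)'h]+z[E(w'Gw)/n]^{1/2}$. It is convex in $w$. It is linear and weak\*-continuous in $h$ on the weak\*-compact ball $\|h\|_q\le M$. By the minimax theorem (Fan, 1953), the infimum over $w$ and the maximum over $h$ can be exchanged.

If $nE(h'Jh)\le z^2$, the infimum over $w$ is $E(c'h)$, by the Cauchy–Schwarz inequality. Otherwise it is $-\infty$, as is seen by taking large multiples of truncations of $G^{-1}Zh$. This proves (a).

In the sample, a minimizer $w\ne0$ and a maximizer $h$ form a saddle point. Equality in the Cauchy–Schwarz inequality gives $w_i=\mu G_i^{-1}Z_ih_i$ with $\mu>0$, and $\sum_ih_i'J_ih_i=z^2$. Equality in Hölder's inequality makes $\rho_i$ a nonnegative multiple of $h_i$. When $q=\infty$, this multiple is zero unless $\|h_i\|=M$. Setting $v_i=\mu h_i$ gives (3.2), with $a=1/(\mu M)$ when $q=\infty$.

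The bounds on $\rho_i$ and $Z_i'w_i$ follow from (3.2). Finally, $w_i'G_iw_i=v_i'J_iv_i\le\|v_i\|\le\mu Mn^{1/q}$ and $ns_G(w)=\mu z$, which gives (A.1). ∎

**Lemma A.2.** *(a) For each $A$, $\sup\{E\|h\|:\|h\|_q\le A,\ nE(h'Jh)\le A\}\to0$.*

*(b) If the design is irregular, then $\sqrt n\,r_n^G(z)\to\infty$ and $\hat r_n^G(z)/r_n^G(z)\to_p1$.*

*Proof.* For (a), use $E\|h\|\le[A/(n\delta)]^{1/2}+A\,P\{\lambda_{\min}(J)<\delta\}^{1/p}$ and let $\delta\downarrow0$.

For (b), write $r=r_n^G(z)$. Let $h_\delta=J^{-1}c\,1\{\lambda_{\min}(J)\ge\delta\}$ and $V_\delta=E(c'h_\delta)$. The function $zh_\delta/\sqrt{nV_\delta}$ is feasible for large $n$, so $\sqrt n\,r\ge z\sqrt{V_\delta}$. Since $V_\delta\to\infty$ as $\delta\downarrow0$, we have $\sqrt n\,r\to\infty$.

Take $w$ in Lemma A.1(a) with criterion at most $(1+1/n)r$. Set it to zero where $\|c-Z'w\|>1$, which lowers the criterion. Then set it to zero where $w'Gw>n^2r^2/\log n$. This event has probability $O(\log n/n)$, so the criterion rises by $O((\log n/n)^{1/p})=o(r)$. Now
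$$\operatorname{Var}(E_n\|c-Z'w\|^p)=O(r^p/n)=o(r^{2p}),\qquad \operatorname{Var}(s_G^2(w))=O(r^4/\log n).$$
Hence $\hat r_n^G(z)\le r(1+o_p(1))$.

Conversely, take the optimal $h$. Set it to zero where $h'Jh>1/\log n$ and, if $q<\infty$, where $\|h\|^q>n/\log n$. These events have probability $O(\log n/n)$, so by Hölder's inequality $E(c'h)$ changes by $o(n^{-1/2})$. Chebyshev's inequality gives
$$\sum_ih_i'J_ih_i\le z^2+o_p(1),\qquad\|h\|_{q,n}\le M+o_p(1),\qquad E_n(c'h)=r+O_p(n^{-1/2}).$$
Rescaling $h$ yields $\hat r_n^G(z)\ge r(1-o_p(1))$. ∎

Put $b^\circ=b\,1\{\|b\|^q\le n/\log n\}$, with $b^\circ=b$ if $q=\infty$.

**Lemma A.3.** *Uniformly over $\mathcal P$:*

*(a) $\|b^\circ\|_{q,n}\le M+O_p((\log n)^{-1/2})$ and $E_n\|b-b^\circ\|=o_p(n^{-1/2})$.*

*(b) The default pilot satisfies $\tilde\beta-\beta_0=O_p(\hat\pi_n^{1/2}+n^{-1/4})=o_p(1)$.*

*(c) Condition on the regressors. Let $A_i$ be matrices of fixed dimension with $\sum_i\|A_i\|^2=O(1)$ and $\max_i\|A_i\|\to0$, and put $\Sigma=\sum_iA_i'H_iA_i$. Then the bounded Lipschitz distance between the law of $\sum_iA_i'e_i$ and $N(0,\Sigma)$ tends to zero. Also $\sum_iA_i'e_ie_i'A_i-\Sigma\to_p0$.*

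*Proof.* For (a) with $q<\infty$, we have $\operatorname{Var}(E_n\|b^\circ\|^q)\le M^q/\log n$ and $E\|b-b^\circ\|=O((\log n/n)^{1/p})$.

For (b), $(1-\hat\pi_n)(\tilde\beta-\beta_0)$ is the sum of three terms. The first is $E_n\eta$. The second comes from the excluded units and has norm at most $\hat\pi_n^{1/2}\|\eta\|_{2,n}$. The third is a noise term with conditional variance $O(n^{-1/2})$.

For (c), note that $\sum_i\|A_i\|^{2+\varepsilon}\to0$. Apply Lyapunov's theorem, and the von Bahr–Esseen inequality with exponent $1+\varepsilon/2$. ∎

The remaining lemmas are used for Theorem 3. In them $M=1$, which can be arranged by rescaling.

Fix an integer $K\ge k'$ and a scale $r>0$. Take a measurable spectral decomposition $J(x)=\sum_lj_lo_lo_l'$ with $c_l=c'o_l\ge0$. Call the index $l$ *weak* at $x$ if
$$nj_l\le K(c_l/r)^{2-p},$$
and *strong* otherwise. Define
$$m=r^{-1}\Big(\sum_{l\text{ weak}}c_l^2\Big)^{1/2},\qquad f=\sum_{l\text{ strong}}f_lo_l,\qquad f_l=\frac{c_l}{nrj_l}.$$
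For weak $l$, define also
$$\phi_l=\frac{c_l}{rm}\in[0,1],\qquad \iota_l=(nj_lm^{p-2})^{1/2}\in[0,\sqrt K].$$
Note that $\sum_{l\text{ weak}}\phi_l^2=1$ where $m>0$.

Divide $\{m>0\}$ into cells $g$. A cell is determined by the set of weak indices and by the values $\phi_{gl},\iota_{gl}$ obtained by rounding $\phi_l,\iota_l$ down to multiples of $K^{-2}$. The list of cells depends only on $K$ and $k'$. Sums over $l$ within a cell run over its weak indices. Put
$$Q_g=E(m^p1_g),\qquad V=E(c'f)/r=nE(f'Jf),$$
and let $\hat Q_g,\hat V$ be their sample versions.

**Lemma A.4.** *If $r\ge r_n^G$, then*
$$\sum_gQ_g\le K,\qquad V\le1,\qquad\|f\|_q\le(k'/K)^{1/2}V^{1/q}.$$
*The same bounds hold in the sample if $r\ge\hat r_n^G$. Pointwise, $m^p\le r^{-p}$ and $nf'Jf\le r^{-p}$.*

*Proof.* Suppose $\Lambda=\sum_gQ_g>K$. Take $h=(K\Lambda)^{-1/2}m^{p-1}\sum_{l\text{ weak}}\phi_lo_l$. Since $(p-1)q=p$ for finite $q$, we have $\|h\|_q=(K\Lambda)^{-1/2}\Lambda^{1/q}\le1$, and this also holds for $q=\infty$. Moreover $nE(h'Jh)\le1$. But $E(c'h)=r\sqrt{\Lambda/K}>r$, a contradiction.

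For strong $l$ we have $f_l\le K^{-1}(c_l/r)^{p-1}$. This gives the pointwise bound on $nf'Jf$, and the bound on $\|f\|_\infty$ when $q=\infty$. For finite $q$ it gives $f_l^q\le K^{1-q}f_lc_l/r$, so that $\|f\|_q\le\sqrt{k'}K^{-1/p}V^{1/q}$. If $V>1$, then $f/\sqrt V$ is feasible and has value $r\sqrt V>r$, again a contradiction. ∎

Let $\mathcal E(V,Q,\zeta)$ be the following Gaussian problem. The parameters are $t\in\mathbb R$ and vectors $x_g$ with $\sum_g\|x_g\|^q\le1$, or $\max_g\|x_g\|\le1$ if $q=\infty$. One observes independent variables
$$S_0\sim N(t,\,V+\zeta^2),\qquad S_{gl}\sim N(\iota_{gl}Q_g^{1/p}x_{gl},\ Q_g+\zeta^2),$$
and estimates
$$t+\sum_gQ_g^{1/p}\sum_l\phi_{gl}x_{gl}$$
under the loss $\ell$. Let $\varrho(V,Q,\zeta)$ be the minimax risk over randomized rules. Let $\varrho_A$ be the minimax risk when $|t|\le A\sqrt{V+\zeta^2}$. Write $\operatorname{osc}$ for the modulus of continuity of $\ell$, and $\xi$ for a standard normal variable.

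**Lemma A.5.** *We have $\varrho_0\le\varrho\le\varrho_0+E\operatorname{osc}(\sqrt{V+\zeta^2}\,|\xi|)$. If $V+\zeta^2>0$, then $\varrho\le\varrho_A+1/A$. The function $\varrho$ is continuous in $(V,Q,\zeta)$.*

*Proof.* Put $v=\sqrt{V+\zeta^2}$ and write $S_0=t+v\xi$. For the first claim, add $S_0$ to a rule for the problem with $t=0$.

The second claim uses the translation argument of Girshick and Savage (1951). Given a rule $\psi$ for the restricted problem, draw $U$ uniformly on $[-Av,Av]$ and use $S_0-U+\psi(U,(S_{gl}))$. Its error is that of $\psi$ at the parameter $t'=U-v\xi$, with observation $t'+v\xi$. Given $\xi$, the law of $t'$ is within total variation $|\xi|/(2A)$ of the uniform law on $[-Av,Av]$. The risk is therefore at most the maximum risk of $\psi$ plus $1/A$.

For continuity, standardize the $S_{gl}$. Since $1/p>1/2$, their means are continuous in $(Q,\zeta)$, including at zero, uniformly in $x$. So is the target. Where $v>0$, the law of $S_0$ is continuous in total variation, uniformly in $t$. At $v=0$, use the first claim. ∎

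## A.2 Proofs of Theorems and Propositions

### A.2.1 Proof of Theorem 1

Since $Z_i'w_i=c-\rho_i$,
$$\hat\theta-\theta=E_n(w'e+c'\eta)+D_n,\qquad D_n=-E_n(\rho'b)-E_n(\rho'\epsilon)+(E_n\rho)'(\tilde\beta-\beta_0).\tag{A.2}$$
Let $w_i^0=G_i^{-1}Z_iJ_i^{-1}c$. Evaluating (3.1) at $w_i^01\{\lambda_{\min}(\Psi_i)>n^{-1/2}\}$ gives
$$\hat B+zs_G(w)\le M\hat\pi_n^{1/p}+Cn^{-1/4}\to_p0 .$$
As $\|\rho_i\|\le1$, all sample moments of $\|\rho_i\|$ tend to zero. By Hölder's inequality, $E_n(\|\rho\|^2\|\eta\|^2)$ and $E_n[\|\rho\|^2E(\|\epsilon\|^2|X)]$ are $o_p(1)$. Hence $E_n(\rho'\epsilon)=o_p(n^{-1/2})$. With Lemma A.3(a),
$$|D_n|\le\hat B(1+o_p(1))+o_p(n^{-1/2}).$$

*Irregular design.* We have $\|w_i\|^2\ge(c-\rho_i)'\Psi_i^{-1}(c-\rho_i)$. Thus, for each $\delta>0$,
$$E_n\|w\|^2\ge E_n\big[c'\Psi^{-1}c\,1\{\lambda_{\min}(\Psi)\ge\delta\}\big]-(2/\delta)E_n\|\rho\|.$$
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that $s=s_H(w)$ satisfies $\sqrt n\,s\to_p\infty$.

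By (A.1), the vectors $A_i=w_i/(ns)$ satisfy $\max_i\|A_i\|^2=O_p(n^{1/2-1/p})=o_p(1)$. Lemma A.3(c) gives $E_n(w'e)/s\to_dN(0,1)$ and $n^{-2}\sum_i(w_i'e_i)^2/s^2\to_p1$. Also $E_n(c'\eta)=O_p(n^{-1/2})=o_p(s)$. Since $\|Z_i'w_i\|\le1$,
$$\Big|\hat s-n^{-1}\Big(\sum_i(w_i'e_i)^2\Big)^{1/2}\Big|\le n^{-1/2}\big(\|\eta\|_{2,n}+\|\tilde\beta-\beta_0\|\big)=o_p(s).\tag{A.3}$$
Hence $\hat s/s\to_p1$, and (4.1) follows.

*Regular design.* By (3.2),
$$(w_i-w_i^0)'G_i(w_i-w_i^0)=\rho_i'J_i^{-1}\rho_i\le\min\{c'J_i^{-1}c,\ \|\rho_i\|^2/\lambda_{\min}(J_i)\}.$$
The first bound is integrable and $E_n\|\rho\|^2\to_p0$, so $E_n\|w-w^0\|^2\to_p0$.

Put $\chi_i=w_i^{0\prime}e_i+c'\eta_i$. It follows that $E_n(w'e+c'\eta)=E_n\chi+o_p(n^{-1/2})$ and $\sqrt n\,\hat s=\|\chi\|_{2,n}+o_p(1)$. The $\chi_i$ are IID with mean zero. Their squares are uniformly integrable over $\mathcal P$, and their variance is at least $E(w^{0\prime}Hw^0)>0$. The central limit theorem and the law of large numbers give (4.1). Finally, optimality gives $\hat B\le z[s_G(w^0)-s_G(w)]=o_p(n^{-1/2})$. ∎

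### A.2.2 Proof of Theorem 2

(a) Let $h$ attain (4.2), and put $\bar h=(1-\delta/2)h$. Let $P_\pm$ have Gaussian errors and $\beta_i=\pm\bar h(X_i)$. By Lemma A.2(a), $Eh\to0$, so $\|\bar h-E\bar h\|_q\le M$ for large $n$. Hence $P_\pm\in\mathcal P^N$, and the targets are $\pm(1-\delta/2)r_n(z)$.

Given the regressors, the two error probabilities of any test between $P_+$ and $P_-$ sum to at least $2\Phi(-(\sum_i\bar h_i'J_i\bar h_i)^{1/2})$. The function $x\mapsto\Phi(-\sqrt x)$ is convex and decreasing. By Jensen's inequality,
$$P_-(\check\theta\ge0)+P_+(\check\theta<0)\ge2\Phi(-(1-\delta/2)z)>2\Phi(-z).$$
This proves (a).

(b) With $G=H$, the proof of Theorem 1 and Lemma A.1(a) give $\hat B+z\hat s=\hat r_n^H(z)(1+o_p(1))$. Lemma A.2(b) gives the first claim, and (4.1) then gives (4.3). ∎

### A.2.3 Proof of Theorem 3

Take $M=1$. Below, $\delta_K$ denotes generic quantities that tend to zero as $K\to\infty$ and do not depend on $n$. Since $\ell$ is bounded, monotone and continuous, $\sup_x|\ell(ux)-\ell(x)|\to0$ as $u\to1$. Call $G$ *$u$-close* to $H$ if $u^{-2}H\preceq G\preceq u^2H$ everywhere. In that case $r_n^G/r_n$ and $\hat r_n^G/\hat r_n^H$ lie in $[1/u,u]$.

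**Step 1: the lower bound.** Let $G$ be $(1+1/K)$-close to $H$. Let $r$ be a deterministic sequence in $[r_n^G,(1+1/K)^3r_n^G]$. We show that
$$\varrho(V,Q,0)\le R_n(\ell)+\delta_K+o(1).\tag{A.4}$$

Restrict $t$ to $|t|\le K^{1/8}\sqrt V$ if $V\ge K^{-1/4}$, and to $t=0$ otherwise. By Lemma A.5, this changes $\varrho$ by at most $\delta_K$. Consider the panel model with errors $N(0,G)$ and $\beta_i=h(X_i)$, where
$$h=\sum_g1_g\,m^{p-1}Q_g^{-1/q}\sum_lx_{gl}o_l+\frac tVf .$$
Cells with $Q_g=0$ are omitted, as is the last term when $t=0$.

By Lemma A.4, $\|h\|_q\le1+\sqrt{k'}K^{-1/4}$, and $nE(h'Jh)$ is bounded. Lemma A.2(a) then gives, for large $n$,
$$\|h-Eh\|_q\le M'=1+2\sqrt{k'}K^{-1/4}.$$
The normalized target $E(c'h)/r$ differs from the target of $\mathcal E(V,Q,0)$ by at most $K^{-2}\sqrt{k'}\sum_gQ_g^{1/p}\|x_g\|\le\sqrt{k'}/K$.

Given the regressors, this is a Gaussian linear model with diagonal information matrix. The sufficient statistic for $t$ is $N(t,V^2/\hat V)$. The standardized sufficient statistic for $x_{gl}$ has mean
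$$Q_g^{-1/q}\,[E_n(\iota_l^2m^p1_g)]^{1/2}\,x_{gl}.$$

Let $\varepsilon_n=r^{-p}/n$, which tends to zero because $\sqrt n\,r\to\infty$ and $p<2$. By Lemma A.4, $\operatorname{Var}\hat V\le\varepsilon_n$ and
$$Q_g^{-2/q}E(\hat Q_g^{1/2}-Q_g^{1/2})^2\le Q_g^{-2/q}\min(2Q_g,\varepsilon_n)\le2\varepsilon_n^{1-2/q}.$$
So the vector of standardized means is within $o_p(1)$ plus
$$K^{-2}\Big(\sum_gQ_g^{1-2/q}\|x_g\|^2\Big)^{1/2}\le K^{-3/2}$$
of its counterpart in $\mathcal E(V,Q,0)$. The two experiments are therefore within $\delta_K+o_p(1)$ in total variation, uniformly in the parameters.

Any panel estimator now yields a rule in $\mathcal E(V,Q,0)$. Draw the regressors, treat the standardized observations as the sufficient statistics, and generate the remaining data. Hence $\varrho(V,Q,0)$ is at most $\delta_K+o(1)$ plus the Gaussian panel minimax risk with bound $M'$, covariance $G$ and scale $r$.

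Finally, put $u=\max(M',1+1/K)$. Add independent noise to raise the error covariance from $G$ to $u^2H$, and divide the outcomes by $u$. The result is a member of $\mathcal P^N$ with target $\theta/u$. Since $r/(ur_n)$ is within $\delta_K$ of one, (A.4) follows.

**Step 2: candidate estimators.** For each $K$, use Lemma A.5 to choose $\zeta>0$ such that
$$|\varrho(V,Q,\zeta)-\varrho(V,Q,0)|\le1/K$$
on the compact set where $V\le1$ and $\sum_gQ_g\le K$. Because $\zeta>0$, the risks of all rules are equicontinuous in $(V,Q)$. So there is a finite family of rules containing, for each such $(V,Q)$, one that is within $1/K$ of minimax.

A *candidate* is a pair $(K,G)$, with $G$ in a fixed countable dense subset of $\mathcal H$. Its scale $r$ is the smallest integer power of $1+1/K$ that exceeds $(1+1/K)\hat r_n^G$. Using the default pilot, put $\hat e_i=Y_i-Z_i\tilde\beta$ and
$$S_0=\frac{c'\tilde\beta}r+\sum_if(X_i)'Z_i'G_i^{-1}\hat e_i,\qquad S_{gl}=\sum_{i\in g}\Big(\frac{m_i^p}{nj_{il}}\Big)^{1/2}o_{il}'Z_i'G_i^{-1}\hat e_i .$$
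The candidate estimator is $r\,\psi(S+\zeta\boldsymbol\xi)$. Here $\boldsymbol\xi$ is an independent standard normal vector, and $\psi$ is the rule of the finite family assigned to $(\hat V,\hat Q)$.

Write $S=(c'\tilde\beta/r,0)+\sum_iA_i'\hat e_i$. By construction and Lemma A.4, $\sum_iA_i'G_iA_i$ is diagonal with entries $\hat V$ and $\hat Q_g$, and
$$\|A_i\|^2\le C_Kr^{-p}/n,\qquad\|Z_i'A_i\|\le C_K/(nr).\tag{A.5}$$
For an array $b=(b_1,\dots,b_n)$, define
$$\mu_{gl}(b)=E_n(1_g\,m\,\iota_l\,o_l'b),\qquad\tau(b)=E_n\Big(m\sum_{l\text{ weak}}\phi_l\,o_l'b\Big).$$
These maps are bounded by $C_K\|b\|_{q,n}$, because $E_nm^p\le K$. They are also bounded by $C_KE_n\|b\|/r$.

Enumerate the candidates as $\nu=1,2,\dots$, and fix $N$. Let
$$\bar r=\min_{\nu\le N}\{\hat B_\nu+s_H(w_\nu)\},$$
where $w_\nu$ and $\hat B_\nu$ are the SMG weights and bias bound for the candidate's $G$, with $z=1$. For each candidate, put $\Sigma=\sum_iA_i'H_iA_i$ and
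$$L_\nu=\sup_{t\in\mathbb R,\ \|b\|_{q,n}\le1}E\,\ell\Big(\frac r{\bar r}\,\big|\psi\big((t,\mu(b))+W\big)-t-\tau(b)\big|\Big),\qquad W\sim N(0,\Sigma+\zeta^2I).$$
This depends only on the regressors and on $H$. Let $\hat L_\nu$ be the same expression with $\Sigma$ replaced by $\sum_iA_i'\hat e_i\hat e_i'A_i$, and with $s_H(w_\nu)$ replaced by $\hat s_\nu$.

Define the observable quantity
$$\Delta_n=(\sqrt n\,\hat r_n^I)^{-1}+\hat\pi_n+1/\log\log n,$$
where $\hat r_n^I$ uses $G=I$. Call a pair consisting of the realized regressors and a law *$N$-typical* if
$$\|b^\circ\|_{q,n}\le1+\Delta_n,\qquad\sqrt n\,\|E_nb\|+\sqrt n\,E_n\|b-b^\circ\|+E_nE(\|\eta\|^2|X)\le N .$$

Consider any sequence of $N$-typical pairs with $\Delta_n\to0$ and any $H\in\mathcal G$, and condition on the regressors. Then $\sqrt n\,r\to\infty$, and the proof of Lemma A.3(b) shows that the pilot is consistent. Substituting $\hat e_i=e_i+Z_i(\eta_i+\beta_0-\tilde\beta)$ gives
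$$S=(t,\mu(b^\circ))+\sum_iA_i'e_i+o_p(1),\qquad t=\theta/r-\tau(b^\circ).$$
Indeed, the pilot contributes at most $C_K\|\tilde\beta-\beta_0\|$. The terms in $\epsilon_i$, $E_nb$ and $b-b^\circ$ are $O_p(1/(\sqrt n\,r))$.

By (A.5), Lemma A.3(c) applies. Adding $\zeta\boldsymbol\xi$ turns the weak approximation into an approximation in total variation, by Scheffé's lemma. Therefore, for each $\nu\le N$,
$$\text{the conditional risk of candidate }\nu\text{ at scale }\bar r\text{ is at most }L_\nu+o(1).\tag{A.6}$$

Lemma A.3(c) and the second bound in (A.5) show that the estimate of $\Sigma$ is consistent. By (A.1) and the inequality in (A.3), $\hat s_\nu=s_H(w_\nu)+o_p(\bar r)$. Since $\zeta>0$ and $r/\bar r$ is bounded above and away from zero, $\hat L_\nu-L_\nu\to_p0$.

**Step 3: a good candidate.** Fix $K$, and choose $G$ in the dense subset that is $u$-close to $H$, with $u\le1+1/K$. Take $u$ so near one that $N(0,\Sigma+\zeta^2I)$ is within total variation $1/K$ of its value when $H=G$. This is possible because the dimension of $S$ depends only on $K$ and $k'$.

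Suppose this candidate, $\nu_0$, is among the first $N$. By Lemma A.1(a),
$$\hat r_n^H\le\bar r\le u^2\hat r_n^H,\tag{A.7}$$
so $r/\bar r$ is within $\delta_K$ of one.

Given $b$ with $\|b\|_{q,n}\le1$, put $x_{gl}=\hat Q_g^{-1/p}E_n(1_g\,m\,o_l'b)$, and $x_g=0$ for empty cells. Hölder's inequality gives $\|x_g\|\le\|1_gb\|_{q,n}$, so $x$ is a parameter of $\mathcal E(\hat V,\hat Q,\zeta)$. The rounding errors satisfy
$$\sum_{g,l}\frac{(\mu_{gl}(b)-\iota_{gl}\hat Q_g^{1/p}x_{gl})^2}{\hat Q_g+\zeta^2}\le K^{-4}\sum_g\hat Q_g^{1-2/q}\|1_gb\|_{q,n}^2\le K^{-3}$$
and
$$\Big|\tau(b)-\sum_{g,l}\hat Q_g^{1/p}\phi_{gl}x_{gl}\Big|\le K^{-2}\sqrt{k'}\,E_n(m\|b\|)\le\sqrt{k'}/K .$$
Hence $L_{\nu_0}\le\varrho(\hat V,\hat Q,0)+\delta_K$.

By Lemma A.2(b), with probability tending to one $r$ is one of at most four deterministic values in $[r_n^G,(1+1/K)^3r_n^G]$. For each of them, $(\hat V,\hat Q)-(V,Q)\to_p0$ by the variance bounds of Step 1. Lemma A.5 and (A.4) then give
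$$L_{\nu_0}\le R_n(\ell)+\delta_K+o_p(1).$$
This bound holds simultaneously for all $N\ge\nu_0$.

**Step 4: selection.** Draw independent uniform variables $U_\nu$ on $[0,1]$. The stage-$N$ estimator is the candidate $\nu\le N$ that minimizes $\hat L_\nu+U_\nu/N$.

For fixed $N$, the gap between the two smallest values of $L_\nu+U_\nu/N$ is bounded away from zero in probability. Along the sequences of Step 2, the selected candidate therefore agrees, with probability tending to one, with the minimizer of $L_\nu+U_\nu/N$. Given the regressors, that minimizer is independent of the outcomes. By (A.6), the conditional risk of the stage-$N$ estimator is at most
$$\min_{\nu\le N}L_\nu+1/N+o(1).$$

This holds along every such sequence. So there are numbers $\epsilon_N\downarrow0$, depending on neither $P_X$ nor $H$, such that the $o(1)$ term is at most $1/N$ for all $N$-typical pairs with $\Delta_n\le\epsilon_N$. Let $\hat N$ be the largest $N$ with $\Delta_n\le\epsilon_N$, or one if there is none. It is a function of the regressors. Define $\theta^*$ as the stage-$\hat N$ estimator.

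For an irregular design, $\Delta_n\to_p0$ and hence $\hat N\to_p\infty$. By Lemma A.3(a) and Markov's inequality, the sample is $\hat N$-typical with probability tending to one, uniformly over $\mathcal P$. By (A.7) and Lemma A.2(b), $\bar r/r_n\to_p1$. Step 3 now gives, for every $K$,
$$\sup_{\mathcal P}E\,\ell(|\theta^*-\theta|/r_n)\le R_n(\ell)+\delta_K+o(1).$$
The left side is at least $R_n(\ell)$, because $\mathcal P^N\subset\mathcal P$. This proves (a).

The same steps apply to the single candidate with $G=H$ and the deterministic scale $r=(1+1/K)r_n$. For that choice they give
$$\limsup_n\,|R_n(\ell)-\varrho(V,Q,0)|\le\delta_K .\tag{A.8}$$

**Step 5: part (b).** At stage $N$, use the SMG estimators for the given $z$, and select the one that minimizes $(\hat B_\nu+z\hat s_\nu)(1+U_\nu/N)$. Let $\bar r(z)=\min_{\nu\le N}\{\hat B_\nu+zs_H(w_\nu)\}$.

Along the sequences of Step 2, (A.2) shows that the error of estimator $\nu$ is $E_n(w_\nu'e)$ plus a term bounded by $\hat B_\nu+o_p(\bar r(z))$. By (A.1), Lemma A.3(c) applies to $w_{\nu i}/(n\bar r(z))$. As in Step 4, the selection is asymptotically independent of the outcomes. Each one-sided error therefore exceeds $(1+2/N)\bar r(z)$ with conditional probability at most $\Phi(-z)+o(1)$.

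Choose the stage from $\Delta_n$ as in Step 4, and call the result $\theta^{**}$. The argument for (A.7) gives $\bar r(z)/r_n(z)\to_p1$, which proves (b). ∎

### A.2.4 Proofs of Propositions 1 and 2

*Proposition 1.* By the Cauchy–Schwarz inequality, directions orthogonal to $o_1$ contribute at most $z[E(1/j_2)/n]^{1/2}$ to (4.2). This is negligible.

In the direction $o_1$, put $t=j_1/\kappa$. The problem is to maximize $\int h\,dF$ subject to $|h|\le M$ and $n\int th^2\,dF\le z^2$. Pointwise maximization of the Lagrangian gives $h=M\min(1,a/t)$, where
$$nM^2\Big[\int_0^at\,dF+a^2\int_a^\infty t^{-1}dF\Big]=z^2 .$$
The maximum is $M[F(a)+a\int_a^\infty t^{-1}dF]$.

If $\gamma<1$, integration by parts shows that the bracket in the constraint is asymptotic to $2\gamma C_Fa^{1+\gamma}/(1-\gamma^2)$. The maximum is asymptotic to $MC_Fa^\gamma/(1-\gamma)$. If $\gamma=1$, the corresponding expressions are $C_Fa^2\log(1/a)$ and $MC_Fa\log(1/a)$, and $\log(1/a)\sim\frac12\log n$. Solving for $a$ gives the two formulas.

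For every $z'$ we have $\hat r_n^H(z')\le\hat B+z's_H(w)$, with equality at $z'=z$. Also $\hat r_n^H(z')/\hat r_n^H(z)\to_p(z'/z)^{2\gamma/(1+\gamma)}$. Letting $z'$ approach $z$ from both sides gives $zs_H(w)/\hat r_n^H(z)\to_p2\gamma/(1+\gamma)$. The limit of $\hat B/\hat s$ follows. ∎

*Proposition 2.* (a) Take $M=1$ and $r=(1+1/K)r_n$. A unit is weak when $nrJ\le K$, and then $m=1/r$, $\phi=1$ and $\iota^2=nrJ$. Thus
$$Q_g=r^{-1}P(\text{cell }g),\qquad V=(nr^2)^{-1}E[J^{-1}1\{nrJ>K\}].$$
Each of these equals $C_Fn^{-\gamma}r^{-1-\gamma}$ times a quantity that converges to a constant determined by $K$, $\gamma$ and the cell. By Proposition 1, $C_Fn^{-\gamma}r_n^{-1-\gamma}$ converges to a function of $\gamma$. Now use Lemma A.5 and (A.8), and let $K\to\infty$.

(b) We adapt the improvement argument of Sacks and Strawderman (1982). Let
$$U=\Big(\sum_{d_i\le a_n}J_i\Big)^{-1/2}\sum_{d_i\le a_n}J_i(\hat\beta_i-\tilde\beta).$$
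The sum $\sum_{d_i\le a_n}J_i$ converges in probability to a positive constant, and $1/(na_n)$ has the same order as $r_n$. Hence, uniformly over $\mathcal P^N$,
$$(\hat\beta_{TMG}-\theta)/r_n=B+s_1\xi_1+s_2\xi_2+o_p(1),\qquad U=\mu+\xi_1+o_p(1).$$
Here $\xi_1$ and $\xi_2$ are independent standard normal variables, coming from the shrunk and the unshrunk units. The constants $s_1,s_2$ are positive. The quantities $B$ and $\mu$ depend on the regressors and on $b$, and are bounded by constants $\bar B$ and $\bar\mu$ with probability tending to one.

Let $\psi(U)=1\{U>\Lambda\}-1\{U<-\Lambda\}$, with $\Lambda>\bar\mu$. Since $\Phi(-x)\le\Phi'(x)/x$ for $x>0$,
$$E[(B+s_1\xi_1+s_2\xi_2)\,\psi(\mu+\xi_1)]\ge\Big(s_1-\frac{\bar B}{\Lambda-\bar\mu}\Big)\big[\Phi'(\Lambda-\mu)+\Phi'(\Lambda+\mu)\big].$$
For large $\Lambda$, the right side is at least some $c_0>0$, uniformly in $|\mu|\le\bar\mu$. The estimator $\hat\beta_{TMG}-c_0r_n\psi(U)$ then has a limiting normalized mean squared error that is lower by at least $c_0^2$, uniformly. The limiting squared errors are uniformly integrable, so a positive gap remains after truncation at any sufficiently large $L$. ∎

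### A.2.5 Calculations for Example 1

The matrix $\Psi$ is Wishart with $T-1$ degrees of freedom and identity scale. We use the following facts (Muirhead, 1982, Chapter 3).

- The eigenvectors are uniformly distributed and independent of the eigenvalues.
- The ordered eigenvalues have density proportional to $\prod_l\lambda_l^{(T-k-1)/2}e^{-\lambda_l/2}\prod_{l<l'}(\lambda_{l'}-\lambda_l)$.
- The variable $\chi=1/(c'\Psi^{-1}c)$ is $\chi^2_{T-k+1}$.
- If $T=k$, then $d=\chi D$, where $D$ is independent of $\chi$ and is a product of independent $\chi^2_2,\dots,\chi^2_{k'}$ variables.

Let $\gamma=(T-k+1)/2\in\{1/2,1\}$. The density gives $E(1/\lambda_2)<\infty$ and $P(\lambda_1\le t)\sim C't^\gamma$ for some $C'>0$. Also $P(\chi\le t)\sim C_\chi t^\gamma$, where $C_\chi=\sqrt{2/\pi}$ for $T=k$ and $C_\chi=1/2$ for $T=k+1$.

Since $1/\chi-\kappa^2/\lambda_1$ is integrable, comparing tails gives $C'E\kappa^{2\gamma}=C_\chi$. Therefore
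$$C_F=\sigma^{2\gamma}C_\chi\,E\kappa^{1+\gamma}/E\kappa^{2\gamma},$$
and Proposition 1 gives both formulas for $r_n(z)$. For $T=k+1$, the conditional variance of the MG noise is $\sigma^2n^{-2}\sum_i1/\chi_i$. This is $\sigma^2\log n/(2n)$ times $1+o_p(1)$.

Now let $T=k$, and consider weights $\omega=\varphi(d/a)$ with $a\to0$. By dominated convergence, the worst-case bias and the variance satisfy
$$ME(1-\omega)\sim MA_1a^{1/2},\qquad\frac{\sigma^2}nE(\omega^2/\chi)\sim\frac{\sigma^2A_2}{n\,a^{1/2}},$$
where
$$A_1=C_\chi\,ED^{-1/2}\int_0^\infty(1-\varphi(u))\,d\sqrt u,\qquad A_2=C_\chi\,ED^{1/2}\int_0^\infty\frac{\varphi(u)^2}u\,d\sqrt u .$$
Their ratio in standard deviation units has order $\sqrt n\,a^{3/4}$. The minimum over $a$ of bias plus $z$ standard deviations is
$$\big[27M\sigma^2z^2A_1A_2/(4n)\big]^{1/3}.$$
So the required sample size is proportional to $A_1A_2$.

The two integrals are $2/3$ and $4/3$ for TMG, and both equal one for GP. The chi-squared moments telescope to
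$$ED^{1/2}\,ED^{-1/2}=\frac{\sqrt\pi\,\Gamma((k'+1)/2)}{\Gamma(k'/2)}=\frac1{E\kappa}.$$
The single-coefficient version of TMG trims on $\chi$, which amounts to setting $D=1$. Comparison with (5.1) gives the stated factors.

The inequality in (5.2) is $(E\kappa^{3/2})^2\le E\kappa\,E\kappa^2=E\kappa/k'$. Table 1 follows from
$$E\kappa^s=\frac{\Gamma(k'/2)\,\Gamma((s+1)/2)}{\sqrt\pi\,\Gamma((k'+s)/2)}.\qquad∎$$
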